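# The integral cohomology of some $p$-groups by restriction to abelian subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

We give a short proof of Leary's description [3, Theorem 3] of the integral cohomology rings of the $p$-groups $P(n)$, for $p$ odd. The first of these is the non-abelian group of order $p^3$ and exponent $p$, treated earlier by Lewis [5]. As in [3] and [4], the groups are embedded in a one-dimensional compact Lie group, an idea due to Kropholler and to Huebschmann [2]. Our main step is to show directly that the cohomology of this Lie group is detected on subgroups $S^1\times C_p$. Its relations, its Chern classes and the action of its automorphisms can then be read from one list of restrictions. The Gysin and Wang sequences replace all spectral sequence calculations, and neither Steenrod operations nor mod-$p$ cohomology are needed.

## 2. The exact sequences and the groups.

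For a compact Lie group $G$, possibly finite, write $H^*(G)$ for $H^*(\mathrm BG;\mathbb Z)$, and identify $H^2(G)$ with $\mathrm{Hom}(G,S^1)$ by the first Chern class. For subgroups of finite index we use Frobenius reciprocity and the double coset formula (see [1]). These are properties of finite coverings, so they apply to Lie groups too.

A character $\theta:G\to S^1$ defines a circle bundle $q:X_\theta=\mathrm EG\times_GS^1\to \mathrm BG$, with Gysin sequence
$$H^{m-2}(G)\xrightarrow{\ \theta\ }H^m(G)\xrightarrow{\ q^*\ }H^m(X_\theta)\xrightarrow{\ I\ }H^{m-1}(G)\xrightarrow{\ \theta\ }H^{m+1}(G).\tag{1}$$
Here $I$ is integration along the fibre, which is linear over $H^{\rm even}(G)$. Let $K=\ker\theta$. If $\theta$ is onto, then $X_\theta=\mathrm BK$ and $q^*$ is restriction.

If instead $\theta$ has order $p$, then $X_\theta=(\mathrm BK\times S^1)/C_p$ fibres over the circle $S^1/C_p$ with fibre $\mathrm BK$. Writing $\iota$ for the inclusion of the fibre and $\sigma$ for the action of a generator of $G/K$, we have the Wang sequence
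$$H^{m-1}(K)\xrightarrow{\sigma-1}H^{m-1}(K)\xrightarrow{\ \partial\ }H^m(X_\theta)\xrightarrow{\ \iota^*\ }H^m(K)\xrightarrow{\sigma-1}H^m(K).\tag{2}$$
The kernel and image of $\sigma-1$ do not depend on the generator. Since (2) is the sequence of the pair $(X_\theta,\mathrm BK)$, which is a sequence of $H^*(X_\theta)$-modules, we have
$$\iota^*q^*=\mathrm{Res},\qquad q^*(x)\,\partial(y)=\pm\,\partial\bigl(\mathrm{Res}(x)\,y\bigr).\tag{3}$$

Fix an odd prime $p$, put $\omega=e^{2\pi\mathrm i/p}$, and let
$$\widetilde P=\langle S^1,A,B\mid S^1\text{ central},\ A^p=B^p=1,\ [A,B]=\omega\rangle .$$
Each element is uniquely $sA^aB^b$ with $s\in S^1$ and $a,b\in\mathbb F_p$, and its $p$th power is $s^p$ because $p$ is odd. For $n\ge3$, the elements $A$, $B$ and $C=e^{2\pi\mathrm i/p^{n-2}}$ generate the subgroup
$$P(n)=\langle A,B,C\mid A^p=B^p=C^{p^{n-2}}=[A,C]=[B,C]=1,\ [A,B]=C^{p^{n-3}}\rangle .$$
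Let $\alpha$ and $\beta$ be the characters taking $sA^aB^b$ to $\omega^a$ and $\omega^b$. Put $\widetilde L=\ker\alpha=\langle S^1,B\rangle$ and $L=\widetilde L\cap P(n)=\langle B,C\rangle$.

By the Künneth formula,
$$M:=H^*(S^1\times C_p)=\mathbb Z[\tau,t]/(pt),$$
where $\tau(s,k)=s$ and $t(s,k)=\omega^k$. The non-central elements of order $p$ in $\widetilde P$ are the elements $g=\omega^cA^aB^b$ with $(a,b)\ne(0,0)$. Each gives an embedding $(s,k)\mapsto sg^k$ of $S^1\times C_p$, and hence a ring homomorphism
$$r_g:H^*(\widetilde P)\longrightarrow M.$$
We use $g=B$ to identify $H^*(\widetilde L)$ with $M$. A suitable generator $\sigma$ of $\widetilde P/\widetilde L=P(n)/L$ then acts by $\sigma\tau=\tau+t$ and $\sigma t=t$.

Let $\rho$ be the $p$-dimensional representation of $\widetilde P$ induced from the character $\tau$ of $\widetilde L$. Following [3], define
$$\chi_i=\mathrm{Cor}_{\widetilde L}^{\widetilde P}(\tau^i)\quad(1\le i<p-1),\qquad \chi_{p-1}=\mathrm{Cor}_{\widetilde L}^{\widetilde P}(\tau^{p-1})-\alpha^{p-1},\qquad \zeta=c_p(\rho).$$

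## 3. Calculations.

Put $z=\tau^p-t^{p-1}\tau\in M$. Treating $\alpha,\beta,\zeta$ for the moment as indeterminates over $\mathbb F_p$, put also
$$\Phi=\alpha^p\beta-\alpha\beta^p=\beta\prod_{k\in\mathbb F_p}(\alpha+k\beta),\qquad D=\mathbb F_p[\alpha,\beta,\zeta]/(\Phi),$$
and let $T$ be the ideal of $D$ generated by $\alpha$ and $\beta$.

**Lemma 1.**

(a) *For $g=\omega^cA^aB^b$ with $(a,b)\neq(0,0)$, the map $r_g$ acts as follows:*
$$\alpha\mapsto at,\qquad\beta\mapsto bt,\qquad\chi_i\mapsto p\tau^i\quad(i<p-1),\qquad\chi_{p-1}\mapsto p\tau^{p-1}-t^{p-1},$$
$$c(\rho)\mapsto(1+\tau)^p-t^{p-1}(1+\tau),\qquad\zeta\mapsto z.$$

(b) *The ring of invariants $M^\sigma$ is generated by $t$, $z$ and $p\tau,\dots,p\tau^{p-1}$.*

(c) *The substitutions $f\mapsto f(at,bt,z)$, for $(a,b)\ne(0,0)$, are jointly injective as maps $D\to\mathbb F_p[\tau,t]$. No non-zero element of $D$ is killed by both $\alpha$ and $\beta$.*

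*Proof.* (a) The images of $\alpha$ and $\beta$ are clear. For the $\chi_i$ we apply the double coset formula. If $a\ne0$ there is one double coset, and
$$r_g\mathrm{Cor}(\tau^i)=\mathrm{Cor}_{S^1}^{S^1\times C_p}(\tau^i)=p\tau^i,\qquad r_g(\alpha^{p-1})=t^{p-1}.$$
If $a=0$, then $r_g(\alpha)=0$ and $r_g\mathrm{Cor}(\tau^i)=\sum_{k\in\mathbb F_p}(\tau+kt)^i$. This has the stated value, because $\sum_k k^j$ is $0$ in $\mathbb F_p$ for $0<j<p-1$, and is $-1$ for $j=p-1$.

As $g$ is conjugate to $\omega g$, the eigenvalues of $\rho(g)$ are all the $p$th roots of unity. Hence $r_gc(\rho)=\prod_k(1+\tau+kt)$, and we use the identity $\prod_k(x+kt)=x^p-t^{p-1}x$.

(b) The listed elements are invariant. Let $x$ be an invariant whose leading term as a polynomial in $\tau$ is $u\tau^d$, where $u\in\mathbb Z[t]/(pt)$ and $d=kp+i$ with $0\le i<p$. The coefficient of $\tau^{d-1}$ in $\sigma x-x$ is $dut$, so either $i=0$ or $u\in p\mathbb Z$. In both cases $uz^k\tau^i$ is a polynomial in the listed elements. Subtract it from $x$ and use induction on $d$.

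(c) The elements $t$ and $z$ are algebraically independent in $\mathbb F_p[\tau,t]$. Write $f=\sum f_{d,k}(\alpha,\beta)\zeta^k$, with $f_{d,k}$ a form of degree $d$. Then all the substitutions kill $f$ exactly when every $f_{d,k}$ vanishes at all $p+1$ points of the projective line over $\mathbb F_p$, that is, when $\Phi$ divides $f$. The last assertion follows because $\mathbb F_p[\tau,t]$ is a domain and $at$, $bt$ are never both zero. ∎

**Theorem 2.** *The maps $r_g$ are jointly injective on $H^*(\widetilde P)$. This ring is concentrated in even degrees, and has generators $\alpha,\beta,\chi_1,\dots,\chi_{p-1},\zeta$ with defining relations*
$$p\alpha=p\beta=0,\qquad\alpha^p\beta=\alpha\beta^p,\tag{4}$$
$$\alpha\chi_i=\beta\chi_i=0\quad(i<p-1),\qquad\alpha\chi_{p-1}=-\alpha^p,\qquad\beta\chi_{p-1}=-\beta^p,\tag{5}$$
$$\chi_i\chi_j=\begin{cases}p\chi_{i+j}&i+j<p,\\ p^2\zeta&i+j=p,\\ p\zeta\chi_{i+j-p}&p<i+j<2p-2,\\ p\zeta\chi_{p-2}+\alpha^{2p-2}+\beta^{2p-2}-\alpha^{p-1}\beta^{p-1}&i=j=p-1.\end{cases}\tag{6}$$
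*We have $c_i(\rho)=\frac1p\binom pi\chi_i$ for $0<i<p$, and the ring is generated by Chern classes. If an endomorphism $\phi$ of $\widetilde P$ acts on $S^1$ by $s\mapsto s^j$, with $j$ prime to $p$, then $\phi^*\chi_i=j^i\chi_i$ and $\phi^*\zeta=j^p\zeta$.*

*Proof.* *Generation in even degrees.* Take $\theta=\alpha$ in Section 2. Since $M$ is zero in odd degrees, (2) identifies $H^{\rm even}(X_\alpha)$ with $M^\sigma$. For even $m$, the sequence (1) therefore reads
$$H^{m-2}(\widetilde P)\xrightarrow{\ \alpha\ }H^m(\widetilde P)\xrightarrow{\ r_B\ }(M^m)^\sigma\longrightarrow H^{m-1}(\widetilde P)\xrightarrow{\ \alpha\ }H^{m+1}(\widetilde P).$$
By Lemma 1(a) and (b), $r_B$ maps the subring generated by the named classes onto $M^\sigma$. Exactness now has two consequences. These classes generate $H^{\rm even}(\widetilde P)$, by induction on $m$, and multiplication by $\alpha$ is injective on $H^{\rm odd}(\widetilde P)$.

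*Detection in even degrees.* Since $\alpha$ restricts to zero on $\widetilde L$, Frobenius reciprocity gives the formulae for $\alpha\chi_i$ in (5). An even class killed by $r_B$ lies in $\alpha H^{\rm even}(\widetilde P)$, so by these formulae it is $\alpha$ times a polynomial in $\alpha,\beta,\zeta$. The coefficients matter only modulo $p$, as $p\alpha=0$. By Lemma 1(c), an even class killed by every $r_g$ is therefore a multiple of $\Phi$.

Now $r_g(\beta\chi_{p-1}+\beta^p)=(b^p-b)t^p=0$ for every $g$, and this class has smaller degree than $\Phi$. Thus
$$\beta\chi_{p-1}+\beta^p=0.$$
Multiplying by $\alpha$ gives $\Phi=0$. So the $r_g$ are jointly injective in even degrees.

*Odd degrees.* The assignments $(A,B)\mapsto(A,A^kB)$ and $(A,B)\mapsto(B^{-1},A)$ define automorphisms of $\widetilde P$ fixing $S^1$. They pull $\alpha$ back to $\alpha+k\beta$ and to $\beta$ respectively. Hence every linear factor of $\Phi$ acts injectively on $H^{\rm odd}(\widetilde P)$. Since $\Phi=0$, it follows that $H^{\rm odd}(\widetilde P)=0$.

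*Relations.* Any identity may now be checked by applying the $r_g$. Lemma 1(a) gives (4), (5) and the formula for $c_i(\rho)$ at once. For (6), both sides map to $p^2\tau^{i+j}$, with an extra term $t^{2p-2}$ when $i=j=p-1$. Here we use that $a^{2p-2}+b^{2p-2}-a^{p-1}b^{p-1}=1$ for $(a,b)\ne(0,0)$.

Let $F$ be the free abelian group on the monomials $\zeta^k$ and $\zeta^k\chi_i$ for $k\geq0$, of which there is one in each even degree. The relations (4)–(6) show that $F\oplus T$ maps onto the commutative ring they define, which in turn maps onto $H^*(\widetilde P)$. The composite is injective: restriction to $S^1$ kills $T$ and is injective on $F$, while $T$ injects by Lemma 1(c). So the relations suffice, and additively
$$H^*(\widetilde P)=F\oplus T.\tag{7}$$

*Chern classes and endomorphisms.* The subring generated by Chern classes contains $\alpha$, $\beta$, $\zeta$ and $\chi_1$. If it contains $\chi_{i-1}$, then it contains the coprime multiples $\chi_1\chi_{i-1}$ and $c_i(\rho)$ of $\chi_i$, and hence $\chi_i$.

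Finally, if $g$ is non-central of order $p$, so is $\phi(g)$, because $\phi(\omega)\ne1$. The class $r_g\phi^*(x)$ is obtained from $r_{\phi(g)}(x)$ by substituting $j\tau$ for $\tau$. As $j^{p-1}t=t$, Lemma 1(a) gives the stated action. ∎

We pass to the finite groups, keeping the same names for the restricted classes. Let $\gamma\in H^2(L)$ be the restriction of $\tau$.

**Theorem 3** (Leary [3]). *For $p$ odd and $n\ge3$, the graded-commutative ring $H^*(P(n))$ has generators $\alpha,\beta$ of degree $2$, $\mu,\nu$ of degree $3$, $\chi_i$ of degree $2i$ for $1\le i\le p-1$, and $\zeta$ of degree $2p$. Defining relations are (4), (5), (6) and*
$$p^{n-3}\chi_1=0,\qquad p^{n-2}\chi_i=0,\qquad p^{n-1}\zeta=0,\tag{8}$$
$$p\mu=p\nu=0,\qquad\alpha\mu=\beta\nu,\qquad\alpha^p\mu=\beta^p\nu,\tag{9}$$
$$\mu\chi_i=\nu\chi_i=0\quad(i<p-1),\qquad\mu\chi_{p-1}=-\beta^{p-1}\mu,\qquad\nu\chi_{p-1}=-\alpha^{p-1}\nu,\tag{10}$$
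$$\mu\nu=\begin{cases}0&n>3,\\ \lambda\chi_3&n=3,\ p>3,\ \text{for some }\lambda\in\mathbb F_p^\times,\\ 3\lambda\zeta&n=3,\ p=3,\ \text{for some }\lambda=\pm1.\end{cases}\tag{11}$$

*Viewed as homomorphisms to $\mathbb R/\mathbb Z$, the classes $\alpha$, $\beta$, $\chi_1$ take the values $(1/p,0,0)$, $(0,1/p,0)$, $(0,0,1/p^{n-3})$ on $(A,B,C)$. Moreover*
$$\chi_i=\mathrm{Cor}_L^{P(n)}(\gamma^i)\quad(i<p-1),\qquad\chi_{p-1}=\mathrm{Cor}_L^{P(n)}(\gamma^{p-1})-\alpha^{p-1}.$$
*The irreducible representation of $P(n)$ in which $C$ acts as $e^{2\pi\mathrm i/p^{n-2}}$ has Chern classes $c_i=\frac1p\binom pi\chi_i$ for $0<i<p$, and $c_p=\zeta$. The subring $H^{\rm even}(P(n))$ is generated by Chern classes.*

*If $\phi$ is an automorphism with $\phi(C)=C^j$, $\phi^*\alpha=n_1\alpha+n_2\beta$ and $\phi^*\beta=n_3\alpha+n_4\beta$, then*
$$\phi^*\chi_i=j^i\chi_i,\qquad\phi^*\zeta=j^p\zeta,\qquad\phi^*\mu=j(n_4\mu+n_3\nu),\qquad\phi^*\nu=j(n_2\mu+n_1\nu).$$

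*Proof.* The character $sA^aB^b\mapsto s^p$ of $\widetilde P$ is $\chi_1$, since every $r_g$ sends both to $p\tau$. So $e=p^{n-3}\chi_1$ is a surjective character with kernel $P(n)$. As $H^{\rm odd}(\widetilde P)=0$, the sequence (1) for $e$ shows that $H^{\rm even}(P(n))=H^*(\widetilde P)/(e)$, and that $I$ maps $H^{\rm odd}(P(n))$ isomorphically onto the annihilator of $e$. By (5) and (6), multiplication by $e$ kills $T$ and maps $F$ injectively into $F$. Therefore (7) gives
$$H^{\rm even}(P(n))=F/eF\oplus T,\qquad I:H^{\rm odd}(P(n))\xrightarrow{\ \cong\ }T.\tag{12}$$
The even subring is thus presented by (4)–(6) and $e=0$. The rest of (8) follows on multiplying $e$ by the $\chi_i$.

Define $\mu$ and $\nu$ by $I\mu=\beta$ and $I\nu=\alpha$. They generate the odd part as a module over the even part, and applying $I$ verifies (9) and (10). Their squares vanish, being killed by both $2$ and $p$. Hence the relations reduce any expression of odd degree to $u\mu+v\nu$, with $u,v\in\mathbb F_p[\alpha,\beta,\zeta]$. If this class is zero, then $u\beta+v\alpha=w\Phi$ for some polynomial $w$, that is,
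$$(u-w\alpha^p)\beta+(v+w\beta^p)\alpha=0.$$
So $u-w\alpha^p=w'\alpha$ and $v+w\beta^p=-w'\beta$ for some polynomial $w'$, and
$$u\mu+v\nu=w(\alpha^p\mu-\beta^p\nu)+w'(\alpha\mu-\beta\nu).$$
Thus no further relations are needed in odd degrees. The presentation lacks only the value of $\mu\nu$, which is found in Lemma 4 below.

Since $\widetilde L\,P(n)=\widetilde P$, the double coset formula gives the expressions for the $\chi_i$, and shows that $\rho$ restricts to $\mathrm{Ind}_L^{P(n)}\gamma$. The conjugates of $\gamma$ are the $p$ distinct characters of $L$ that agree with $\gamma$ on $C$. So this representation is irreducible, and by Frobenius reciprocity it is the only irreducible one with the given action of $C$. The claims about Chern classes now follow from Theorem 2.

An automorphism $\phi$ as in the statement extends to the endomorphism $sx\mapsto s^j\phi(x)$ of $\widetilde P$, where $s\in S^1$ and $x\in P(n)$. Theorem 2 gives its effect on $\chi_i$ and $\zeta$. The induced self-map of the bundle $\mathrm BP(n)\to\mathrm B\widetilde P$ has degree $j$ on fibres, so $I\phi^*=j\phi^*I$. This gives its effect on $\mu$ and $\nu$. ∎

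**Lemma 4.** *The product $\mu\nu$ is given by (11).*

*Proof.* By (12) we may write $\mu\nu=\lambda\chi_3+f$ if $p>3$, and $\mu\nu=\kappa\zeta+f$ if $p=3$, where $\lambda,\kappa$ are integers and $f\in T$. Since $\alpha\mu=\beta\nu$ and $\mu^2=\nu^2=0$, both $\alpha$ and $\beta$ kill $\mu\nu$. They therefore kill the element $f$, respectively $\kappa\zeta+f$, of $D$, which is zero by Lemma 1(c). So $\mu\nu$ is a multiple of $\chi_3$, respectively of $3\zeta$. These classes are killed by $p$ when $n=3$, so it remains to show that $\mu\nu\ne0$ exactly when $n=3$.

Let $q:X_\alpha\to\mathrm BP(n)$ be the circle bundle of $\alpha$. In even degrees the kernel of $q^*$ is $\alpha H^{\rm even}(P(n))$, which lies in $T$, whereas $\mu\nu$ lies in $F/eF$. It is therefore enough to decide when $q^*(\mu\nu)$ vanishes.

The bundle $\mathrm BL\to\mathrm B\widetilde L$ is the pullback of $\mathrm BP(n)\to\mathrm B\widetilde P$ along the covering $\mathrm B\widetilde L\to\mathrm B\widetilde P$. It belongs to the character $p^{n-2}\tau$, whose annihilator in $M$ is $tM$. So (1) gives an isomorphism $I:H^{\rm odd}(L)\to tM$, compatible with restriction and with the deck transformation $\sigma$. In particular $\mathrm{Res}_L\,\nu=0$ and $I(\mathrm{Res}_L\,\mu)=t$.

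By (2), the class $q^*\nu$ lies in $\partial H^2(L)$. Since $\sigma\gamma-\gamma$ is the restriction of $t$, this group is cyclic of order $p^{n-2}$, generated by $\partial\gamma$. As $H^1(P(n))=0$, the map $q^*$ is injective in degree $3$, so $q^*\nu$ has order $p$. Hence $q^*\nu=kp^{n-3}\partial\gamma$ with $k$ prime to $p$, and (3) gives
$$q^*(\mu\nu)=\pm kp^{n-3}\,\partial(\gamma\,\mathrm{Res}_L\,\mu).$$
Under $I$, the group $H^5(L)$ becomes $\mathbb F_p\,t\tau\oplus\mathbb F_p\,t^2$, the image of $\sigma-1$ becomes $\mathbb F_p\,t^2$, and $\gamma\,\mathrm{Res}_L\,\mu$ becomes $t\tau$. By (2), the class $\partial(\gamma\,\mathrm{Res}_L\,\mu)$ has order exactly $p$. Thus $q^*(\mu\nu)\ne0$ if and only if $n=3$. ∎

**Remarks.** The closest earlier proof is Leary's [3]. From it we have taken the generators, the calculation of $\alpha\chi_i$, the argument by coprime multiples, and the descent from $\widetilde P$ to $P(n)$, including the action on $\mu$ and $\nu$.

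The two main calculations of [3] are replaced. There $H^*(\widetilde P)$ is obtained from the spectral sequence of the central extension, whose differential $d_{2p-1}$ is found with a reduced power. Here the relation $\Phi=0$ comes from a comparison of degrees, and it then yields both detection and the vanishing of the odd cohomology. The product $\mu\nu$ is found in [3] from a mod-$p$ spectral sequence, the operations of Araki and Vasquez, and separate arguments for $n=3$, $n=4$ and $n\ge5$. Here one formula covers every $n$.

Exact sequences like (1) and (2), for a normal subgroup of a finite group with cyclic quotient, go back to Lewis [5]. He also proved that $\mu\nu\neq0$ for $n=3$ using the spectral sequence of a maximal subgroup, and Leary notes that such a method works for all $n$. Lemma 4 follows that idea.

The relation $\Phi=0$ is an integral instance of Serre's vanishing product of Bocksteins [7]. Exploiting such a product one factor at a time is an idea found in [7] and in Quillen and Venkov [6], although no result of those papers is used here. Restriction to abelian subgroups is a familiar tool for the cohomology of $P(3)$ modulo $p$ and nilpotent elements, as in [9], and Vistoli [8] proves an integral detection theorem for $\mathrm{PGL}_p$.
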